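# Compressing Suffix Trees by Longest-Suffix Lookup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker et al. (ICALP 2026) showed that the suffix tree of a text can be navigated in $O(r)$ words on top of a text oracle, where $r$ is the number of runs in the Burrows–Wheeler transform. Their proof combines two path decompositions with wavelet trees, range minimum and maximum queries, and z-fast tries. We give a simpler proof that uses none of these. All but at most $r-1$ of the boundaries between neighboring subtrees are inherited along suffix links. We store the exceptions in a dictionary and recover any boundary by finding the longest stored suffix of a node's label. One search procedure gives the bounds both with and without fingerprints, and three query times improve slightly.

## 1 Introduction

This paper gives a short proof that suffix trees can be navigated in space proportional to the repetitiveness of the text. The suffix tree of Weiner [12] and McCreight [9] takes $\Theta(n)$ words for a text of length $n$, however repetitive that text is. A standard measure of repetitiveness is the number $r$ of equal-letter runs in the Burrows–Wheeler transform (BWT). Gagie, Navarro and Prezza [6] supported pattern matching in $O(r)$ words, and a fully functional suffix tree in $O(r\log(n/r))$ words. Becker et al. [1] then showed that $O(r)$ words suffice for top-down navigation when the text is available through an oracle.

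### 1.1 Are path decompositions needed?

The theorem of [1] comes out of a general theory of order-preserving path decompositions. The authors sample the text using two dual decompositions, sort the samples colexicographically, and navigate by range queries on the sorted list. We know of no other proof. Since the statement itself does not mention decompositions, one may ask:

> *Is there a direct reason why $O(r)$ words suffice to navigate a suffix tree?*

### 1.2 Our contributions

We give such a reason and derive the following form of [1, Theorem 1].

**Theorem 1.** *Let $\mathcal T$ be a text of length $n$ over an integer alphabet of size $\sigma$. Suppose an oracle reads a character of $\mathcal T$, or answers a longest common extension query, in $O(t)$ time. Then $O(r)$ further words suffice to represent the suffix tree of $\mathcal T$ with the following worst-case query times.*

| Query | Result | Time |
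|---|---|---|
| $\mathit{root}()$ | the root | $O(1)$ |
| $\mathit{child}(u,a)$ | the child of $u$ by letter $a$, or $\bot$ | $O(t\log r+\log\sigma)$ |
| $\mathit{first}(u)$ | the smallest letter leaving $u$ | $O(1)$ |
| $\mathit{succ}(u,a)$ | for a letter $a$ leaving $u$, the next larger such letter, or $\bot$ | $O(\log\sigma)$ |
| $\mathit{label}(u,v)$ | $(i,j)$ such that the edge $(u,v)$ spells $\mathcal T[i,j]$ | $O(1)$ |
| $\mathit{lleaf}(u)$, $\mathit{rleaf}(u)$ | the leftmost and rightmost leaves below $u$ | $O(1)$ |
| $\mathit{next}(u)$ | the leaf after leaf $u$ in lexicographic order, or $\bot$ | $O(1)$ |
| $\mathit{locate}(u)$ | the text position of leaf $u$ | $O(1)$ |
| $\mathit{sdepth}(u)$ | the string depth of $u$ | $O(1)$ |
| $\mathit{ancestor}(u,v)$ | whether $u$ is an ancestor of $v$ | $O(t)$ |

*If the oracle also computes, in $O(h)$ time, a hash $\kappa$ of any substring of $\mathcal T$ that is collision-free on those substrings, then $\mathit{child}$ takes $O(t+h\log r+\log\sigma)$ time in the same asymptotic space. If $t$ and $h$ count I/O operations, all the bounds hold as I/O bounds.*

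This implies the original theorem in full. There, $\mathit{first}$ takes $O(\log\sigma)$ time, $k$ calls to $\mathit{next}$ take $O(\log\log(n/r)+k)$ time, and the fingerprint bound has $h\log n$ in place of $h\log r$. We also need only rightward extension queries, whereas [1] uses both directions.

### 1.3 Improvements over related techniques

**Path decompositions.** We keep three ideas from [1]: describing a node by its two extreme leaves, obtaining its depth with one extension query, and following leaves with the move structure of Nishimoto and Tabei [11]. The text positions in our dictionary also occur in their samples. The difference is that we file a position under the *shortest* node label that needs it, whereas they sort it by the whole preceding text prefix. This removes the range queries.

| Task | Becker et al. [1] | This paper |
|---|---|---|
| Bounding the space | order-preserving permutations, generalized LPF arrays, two dual decompositions | one count (Lemma 8) |
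| Extreme leaves of a child | two wavelet trees, an LF-like permutation, range minima and maxima | two lookups |
| Successor letter | range successor query | one lookup |
| Finding a node in the structure | binary search, or a z-fast trie when fingerprints are available | one centroid search for both cases |

We use no lemma of [1]. Its other results, including the experiments, are outside our scope.

**Other earlier work.** Lemma 8 is the classical count of irreducible LCP values (see Kärkkäinen, Manzini and Puglisi [7]), read in the opposite direction. Searching sampled positions by the text that precedes them goes back to suffixient arrays [3].

Our dictionary is implemented by known methods, which we prove in the form we need. Centroid search in a trie with fingerprints appears in Bender, Farach-Colton and Kuszmaul [2]. Finding the nearest ancestor of a given color is the method-lookup problem [4, 10], for which the reduction to a tree traversal and the use of periodic snapshots are standard. Köppl and Kucherov [8] use colored ancestors for a different task, the maintenance of suffixient sets.

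### 1.4 Overview of our techniques

Two consecutive children of a node are separated by a pair of consecutive leaves. Knowing these pairs is enough to navigate, because they give the extreme leaves of every child.

Usually, deleting the first letter of two consecutive suffixes gives two consecutive suffixes again, and the new pair mismatches at the same two text positions. This fails for at most $r-1$ pairs. We store each of these under its common prefix and its mismatching letters. Any other pair reaches a stored one by repeatedly deleting first letters. A node has only one boundary on each side of a given child, so no competing entry is met on the way. The longest stored suffix of the node's label therefore gives the right answer.

## 2 Preliminaries

A *text* $\mathcal T[1,n]$ over $\{0,\dots,\sigma-1\}$, with $\sigma\le n$, ends in a letter $\$$ that occurs nowhere else and is the smallest letter. We assume $n\ge2$, so $r,\sigma\ge2$. We work in the word RAM with $\Theta(\log n)$-bit words. As usual, $t,h\ge1$ and a hash value fits in $O(1)$ words.

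The suffix array $\mathrm{SA}$ lists the starting positions of the suffixes in lexicographic order, so $\mathrm{SA}[1]=n$. We set $\mathrm{BWT}[k]=\mathcal T[\mathrm{SA}[k]-1]$, with $\mathcal T[0]=\$$. The extension query $\mathrm{lce}(i,j)$ returns the length of the longest common prefix of $\mathcal T[i,n]$ and $\mathcal T[j,n]$.

We name each suffix tree leaf by its starting position, so the leaves from left to right spell $\mathrm{SA}$. Every internal node has at least two children. The *label* of a node is the string spelled by the path from the root to it. A letter *leaves* a node if it starts one of the node's outgoing edges.

We cite two data structures. The second serves only for $\mathit{next}$, as it does in [1].

**Lemma 2** (Perfect hashing [5]). *A static map with $m$ keys, whose keys and values take $O(1)$ words each, can be stored in $O(m)$ words with $O(1)$ worst-case lookup time.*

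**Lemma 3** (Move structure [11, Section 3]). *Let $\bar\phi(\mathrm{SA}[k])=\mathrm{SA}[k+1]$ for $k<n$, and $\bar\phi(\mathrm{SA}[n])=n$. There is a partition of $[1,n]$ into at most $2r$ intervals, and an $O(r)$-word structure containing their sorted left endpoints, with the following property. Given $i$ and the index of its interval, the structure returns $\bar\phi(i)$ and the index of its interval in $O(1)$ time.*

**Probes.** A *probe* either reads one letter of $\mathcal T$ or tests two substrings of $\mathcal T$ for equality. We write $O(s)$ for its cost.

We can always take $s=t$, since an equality test needs one $\mathrm{lce}$ query. With fingerprints we can take $s=h$. An equality test then compares two hashes. To read a letter, we hash it and apply the map $\kappa(a)\mapsto a$, stored by Lemma 2. This map has at most $r$ keys, because every letter of $\mathcal T$ starts a BWT run.

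## 3 Suffix tree navigation by longest-suffix lookup

**Definition 4** (Adjacent pair). An *adjacent pair* is a pair $(p,q)=(\mathrm{SA}[k-1],\mathrm{SA}[k])$ with $2\le k\le n$.

- Its *context* $\alpha$ is the longest common prefix of $\mathcal T[p,n]$ and $\mathcal T[q,n]$.
- Its *fork* is $(x,y,\mathcal T[y])$, where $x=p+|\alpha|$ and $y=q+|\alpha|$ are the mismatch positions.
- Its two *colors* are $(\mathsf L,\mathcal T[x])$ and $(\mathsf R,\mathcal T[y])$.

Both $x$ and $y$ are at most $n$ because $\$$ is unique. The context is the label of the lowest common ancestor of the leaves $p$ and $q$, which gives the following description.

**Remark 5.** Let $u$ be an internal node with label $\alpha$, and let $a_1<\dots<a_d$ be the letters leaving it. Let $p_i$ and $q_i$ be the leftmost and rightmost leaves below its child by $a_i$. The adjacent pairs with context $\alpha$ are exactly $(q_i,p_{i+1})$ for $1\le i<d$, and the $i$-th has colors $(\mathsf L,a_i)$ and $(\mathsf R,a_{i+1})$. In particular, *distinct pairs with the same context have no color in common.*

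**Definition 6** (Inherited and original pairs). An adjacent pair $(p,q)$ is *inherited* if $\mathcal T[p]=\mathcal T[q]$ and $(p+1,q+1)$ is also an adjacent pair. Otherwise it is *original*.

If $(p,q)$ is inherited, then $(p+1,q+1)$ has the same fork and the same colors. Its context is that of $(p,q)$ without the first letter.

**Example 7.** Take the text $\mathtt{AACGCGCGAA\$}$ of [1], with $\mathrm{SA}=[11,10,9,1,2,7,5,3,8,6,4]$. The adjacent pairs $(5,3)$, $(6,4)$, $(7,5)$ and $(8,6)$ have contexts $\mathtt{CGCG}$, $\mathtt{GCG}$, $\mathtt{CG}$ and $\mathtt G$. All four have fork $(9,7,\mathtt C)$. Only the last is original, since $(9,7)$ is not an adjacent pair.

**Lemma 8.** *At most $r-1$ adjacent pairs are original.*

*Proof.* Exactly $n-r$ indices $k\in[2,n]$ satisfy $\mathrm{BWT}[k-1]=\mathrm{BWT}[k]$. Fix one and call the common letter $a$. Since $\$$ is unique, $a\ne\$$. Hence $p=\mathrm{SA}[k-1]-1$ and $q=\mathrm{SA}[k]-1$ are text positions, $\mathcal T[p]=\mathcal T[q]=a$, and suffix $p$ is smaller than suffix $q$.

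A suffix strictly between these two would also start with $a$. Deleting that letter would give a suffix strictly between suffixes $\mathrm{SA}[k-1]$ and $\mathrm{SA}[k]$, which is impossible. So $(p,q)$ is an adjacent pair, and it is inherited.

Distinct indices $k$ give distinct pairs, so at least $n-r$ of the $n-1$ adjacent pairs are inherited. ∎

**Definition 9** (The dictionary $D$). For each original pair and each of its two colors, $D$ has one entry of that color. The entry's *key* is the pair's context and its *value* is the pair's fork.

For a string $\alpha$ and a color $c$, consider the entries of color $c$ whose key is a suffix of $\alpha$, possibly empty or equal to $\alpha$. We write $D(\alpha,c)$ for the value of the one with the longest key, or $\bot$ if there is none.

By Remark 5, no two entries share both key and color, so $D(\alpha,c)$ is well defined. By Lemma 8, $D$ has fewer than $2r$ entries. The next lemma, which is the core of the proof, shows that they determine all the forks.

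**Lemma 10.** *If an adjacent pair has context $\alpha$ and $c$ is one of its colors, then its fork is $D(\alpha,c)$.*

*Proof.* We use induction on $|\alpha|$. Let $(p,q)$ be the pair. If it is original, then it has an entry of color $c$ with key $\alpha$, the longest possible key, and we are done.

Otherwise $\alpha=a\beta$ for a letter $a$. By Remark 5, $(p,q)$ is the only pair with context $\alpha$ and color $c$, so no entry of color $c$ has key $\alpha$. Therefore $D(\alpha,c)=D(\beta,c)$. By induction this is the fork of $(p+1,q+1)$, which is also the fork of $(p,q)$. ∎

### 3.1 Data structure

We split a lookup into two steps. The first depends only on $\alpha$, and the second makes no use of the oracle.

**Lemma 11.** *The dictionary $D$ can be stored in $O(r)$ words so that:*

1. *from an occurrence of a string $\alpha$ in $\mathcal T$, we can compute a one-word integer $\tau(\alpha)$ in $O(s\log r)$ time;*
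2. *from $\tau(\alpha)$ and any color $c$, we can compute $D(\alpha,c)$ in $O(\log\sigma)$ time.*

*Proof.* Build the compacted trie of the reversed keys, making every key an explicit node. It has $O(r)$ nodes. Identify each node with its unreversed string $\gamma$. This string is a suffix of a key, so we can store it as an interval of $\mathcal T$. The ancestors of $\gamma$, including itself, are exactly the nodes that are suffixes of $\gamma$.

Let $\gamma^*$ be the longest node that is a suffix of $\alpha$. Every key that is a suffix of $\alpha$ is a suffix of $\gamma^*$, so $D(\alpha,c)=D(\gamma^*,c)$.

*Finding $\gamma^*$.* Every tree has a *centroid*, a node whose removal leaves components of at most half the size. Remove a centroid of the trie and recurse on the components. Whenever a centroid $\gamma$ is removed, store, for each edge still incident to it, a pointer to the centroid of the component that the edge enters. Pointers for downward edges are indexed by $\gamma$ and the edge's first letter, using Lemma 2. There is one pointer per edge.

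Start at the first centroid. At a node $\gamma$, test whether $\gamma$ is a suffix of $\alpha$.

- If it is not, then $\gamma^*$ lies outside the subtree of $\gamma$. Follow the pointer of the edge to the parent.
- If it is, then either $\gamma^*=\gamma$, or $\gamma^*$ lies below the edge whose first letter is the one preceding the suffix $\gamma$ in $\alpha$. Follow the pointer of that edge.

Stop when the required letter or pointer does not exist. Until $\gamma^*$ is visited, it stays in the current component, because components are connected and we always follow the edge toward it. So $\gamma^*$ is visited, and it is the longest visited node that passes the test. There are $O(\log r)$ steps, each with at most two probes.

*Finding the value.* During preprocessing, traverse the trie depth first, keeping an initially empty array $A$ indexed by the $g=2\sigma$ colors. On entering a node, write the value of each entry with that key into the cell of its color. On leaving the node, write back the previous contents of those cells. This makes $W<4r$ writes in total.

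Just after the writes for entering $\gamma$, we have $A[c]=D(\gamma,c)$ for every $c$. Store at $\gamma$ the number of writes made up to that moment, and let $\tau(\alpha)$ be the number stored at $\gamma^*$. This proves part 1. For part 2, it remains to report $A[c]$ after a given number $\tau$ of writes.

For $0\le j\le\lfloor W/g\rfloor$, store a sorted list of triples (color, time, value). It contains the nonempty cells of $A$ after $jg$ writes, with time $jg$, together with the writes made at times strictly between $jg$ and $(j+1)g$. Each list has fewer than $2g$ triples. Since $A$ starts empty, the lists have at most $g\lfloor W/g\rfloor+W=O(r)$ triples altogether.

The answer is the value of the last triple in list $\lfloor\tau/g\rfloor$ with color $c$ and time at most $\tau$, or $\bot$ if there is none. A binary search finds it in $O(\log\sigma)$ time. ∎

### 3.2 Node representation

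**Definition 12.** A suffix tree node $u$ with label $\alpha$ is represented by
$$R_u=(p,\;q,\;\ell,\;a^-,\;a^+,\;\tau(\alpha)).$$
Here $p$ and $q$ are its leftmost and rightmost leaves, $\ell=|\alpha|$, and $a^-$ and $a^+$ are the smallest and largest letters leaving it. Each of $p$ and $q$ carries the index of its interval in Lemma 3. For a leaf, $p=q$, $\ell=n-p+1$, and the last three fields are $\bot$.

**Lemma 13.** *Given the leftmost and rightmost leaves $p,q$ of a node $u$, we can compute $R_u$ in $O(t+s\log r)$ time.*

*Proof.* Binary search gives the two interval indices in $O(\log r)$ time. If $p=q$, then $u$ is a leaf and we are done.

Otherwise $p$ and $q$ lie below the first and last children of $u$, which are distinct. Hence $\ell=\mathrm{lce}(p,q)$, $a^-=\mathcal T[p+\ell]$ and $a^+=\mathcal T[q+\ell]$. Lemma 11 gives $\tau(\alpha)$ from the occurrence $\alpha=\mathcal T[p,p+\ell-1]$. ∎

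### 3.3 Suffix tree operations

Let $u$ have label $\alpha$ and representation $(p,q,\ell,a^-,a^+,\tau(\alpha))$. Write $p_v$ and $\ell_v$ for the corresponding fields of another node $v$.

**Root, depth, position, first letter and edge label.** We store the representation of the root. The queries $\mathit{sdepth}(u)$, $\mathit{locate}(u)$ and $\mathit{first}(u)$ return $\ell$, $p$ and $a^-$, respectively. The query $\mathit{label}(u,v)$ returns $(p_v+\ell,\;p_v+\ell_v-1)$. Each takes $O(1)$ time.

**Leaves.** A leaf's representation is determined by its position and interval index, so $\mathit{lleaf}(u)$ and $\mathit{rleaf}(u)$ can be read from $R_u$. For a leaf $u$, Lemma 3 gives $\bar\phi(p)$ and its interval index. The query $\mathit{next}(u)$ returns that leaf, or $\bot$ if $\bar\phi(p)=n$. Each takes $O(1)$ time.

**Ancestor.** The node $u$ is an ancestor of $v$ exactly when $\ell\le\ell_v$ and $\mathrm{lce}(p,p_v)\ge\ell$. This takes $O(t)$ time.

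**Successor letter.** If $a=a^+$, return $\bot$. Otherwise, by Remark 5 and Lemma 10, $D(\alpha,(\mathsf L,a))$ is the fork that separates the child by $a$ from the next child. Its third component is the answer. This takes $O(\log\sigma)$ time.

**Child by letter.** If $u$ is a leaf, return $\bot$. Otherwise proceed as follows, returning $\bot$ if a lookup does.

1. If $a=a^-$, set $p'=p$. Otherwise set $p'=y-\ell$, where $(x,y,b)=D(\alpha,(\mathsf R,a))$.
2. If $a=a^+$, set $q'=q$. Otherwise set $q'=x-\ell$, where $(x,y,b)=D(\alpha,(\mathsf L,a))$.
3. Check that $\alpha a$ occurs at $p'$, that is, $p'\ge1$, $\mathrm{lce}(p,p')\ge\ell$ and $\mathcal T[p'+\ell]=a$. If not, return $\bot$.
4. Return the representation that Lemma 13 computes from $p'$ and $q'$.

Suppose $a$ leaves $u$. The first child of $u$ shares its leftmost leaf with $u$, and the last child shares its rightmost leaf with $u$. By Remark 5, any other extreme leaf of the child by $a$ belongs to the adjacent pair with context $\alpha$ and the color we look up. Lemma 10 returns that pair's fork, and subtracting $\ell$ recovers the leaf. So $p'$ and $q'$ are the extreme leaves of the child, the check passes, and the output is correct.

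If $a$ does not leave $u$, then $\alpha a$ does not occur in $\mathcal T$, so the procedure returns $\bot$ in step 3 at the latest.

In both cases the time is $O(t+s\log r+\log\sigma)$.

**Example 14.** In Example 7, the node with label $\mathtt{CG}$ has $p=7$, $q=3$, $\ell=2$, $a^-=\mathtt A$ and $a^+=\mathtt C$. To descend by $\mathtt C$, we look up the color $(\mathsf R,\mathtt C)$. The longest matching key is $\mathtt G$, with fork $(9,7,\mathtt C)$, so $p'=7-2=5$. Since $\mathtt C=a^+$, we have $q'=3$. Then $\mathrm{lce}(5,3)=4$, and the child has label $\mathtt{CGCG}$.

### 3.4 Putting everything together

We store the dictionary, the move structure, the root and, when fingerprints are available, the map from hashes to letters. Together these take $O(r)$ words.

Taking $s=t$ gives $\mathit{child}$ in $O(t\log r+\log\sigma)$ time, and taking $s=h$ gives $O(t+h\log r+\log\sigma)$. The other bounds were established in Section 3.3. Every step other than an oracle call touches $O(1)$ words and so costs $O(1)$ I/O operations. The same bounds therefore hold in the I/O model. This proves Theorem 1. ∎
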